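\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,xcolor,mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{mdresult}{Result}
\newenvironment{result}{\begin{mdframed}[backgroundcolor=gray!15,hidealllines=true]\begin{mdresult}}{\end{mdresult}\end{mdframed}}
\newenvironment{tbox}{\begin{mdframed}}{\end{mdframed}}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\Low}{\mathsf{Low}}
\newcommand{\High}{\mathsf{High}}
\newcommand{\kl}[2]{\mathbb{D}(#1\,\|\,#2)}

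\title{Asymptotically Optimal Bounds for Approximating\\ Minimum Cut with Local Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{minimum cut} $\lambda$ of a graph is the least number of edges whose removal disconnects it. We give an algorithm that, with degree and neighbor queries to a connected graph with $n$ vertices and $m$ edges, finds a $(1+\eps)$-approximate minimum cut and estimates its size with probability $1-\delta$ using
\[
O\left(\min\left\{m,\ \frac{m}{\lambda}\cdot\left(\log n+\frac{\log\log n+\log(1/\delta)}{\eps^2}\right)\right\}\right)
\]
queries. Earlier algorithms in this model sample edges uniformly and pay at least $(\log n)/\eps^2$ in place of the inner expression. Ours improves on them by resampling only near cuts that look small.

We then show that \textbf{every term of this bound is necessary}, including the iterated logarithm, whenever $m\le n^{2-\Omega(1)}$. This holds even if pair and edge-sample queries are allowed. The best previous lower bound, due to Cheng, Li, Lin, Tai, Woodruff, and Zhang (PODS'24), was $\Omega(\min\{m,m/(\eps^2\lambda)\})$. Finally, we show that uniform sampling is optimal among non-adaptive algorithms in the same range, so our improvement requires adaptivity.
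\end{abstract}

\section{Introduction}

The minimum cut, or edge connectivity, measures how many link failures it takes to disconnect a network. Throughout, $G=(V,E)$ is a simple undirected graph with $V=[n]$ and $m$ edges.

\begin{definition}
A \textbf{cut} is a nonempty proper subset $S\subset V$. Its size $c(S)$ is the number of edges between $S$ and $\bar S:=V\setminus S$. The \textbf{minimum cut} of $G$ is $\lambda=\lambda(G):=\min_S c(S)$.
\end{definition}

Suppose we can access $G$ only by asking for the degree of a vertex or for an entry of its adjacency list. Computing $\lambda$ exactly then takes $\Omega(m)$ queries~\cite{BGMP21}, but approximating it can be much cheaper. Karger~\cite{Kar99} showed that keeping each edge with probability $\Theta(\log(n/\delta)/(\eps^2\lambda))$ preserves all cuts to within a factor $1\pm\eps$, with probability $1-\delta$. Together with a careful search for the unknown $\lambda$, this gives a $(1\pm\eps)$-approximation from
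\begin{equation}\label{eq:karger}
O\left(\frac{m}{\lambda}\cdot\frac{\log n+\log(1/\delta)}{\eps^2}\right)
\end{equation}
queries. The factor $\log n$ comes from a union bound over cuts. We ask how much of it is needed when the goal is only to find the smallest cut.

\begin{result}\label{res:main}
A $(1+\eps)$-approximate minimum cut of a connected graph, and a $(1\pm\eps)$-approximation of $\lambda$, can be found with probability $1-\delta$ using
\[
O\left(\min\left\{m,\ \frac{m}{\lambda}\cdot\left(\log n+\frac{\log\log n+\log(1/\delta)}{\eps^2}\right)\right\}\right)
\]
queries. For $m\le n^{2-\Omega(1)}$ and $\eps,\delta<1/100$, this is optimal up to a constant factor, even for estimating $\lambda$ alone.
\end{result}

For constant $\delta$ and small $\eps$, Result~\ref{res:main} saves a factor of $\log n/\log\log n$ over~\eqref{eq:karger}, and no algorithm can save more. The result has two limitations. It concerns queries, and the computation between queries takes time polynomial in $n$. Also, our lower bound has $n^2/m$ in place of $n$ inside the logarithms, so a gap remains when $m=n^{2-o(1)}$.

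\subsection{Key Motivations}

\paragraph{The exact cost of estimating edge connectivity.}
Eden and Rosenbaum~\cite{ER18} proved that $\Omega(m/\lambda)$ queries are needed. Bishnu, Ghosh, Mishra, and Paraashar~\cite{BGMP21} used Karger's theorem to give an algorithm with $(m/\lambda)\cdot\mathrm{poly}(\log n,1/\eps)$ queries. Cheng et al.~\cite{CLL24} improved these bounds to $\Omega(\min\{m,m/(\eps^2\lambda)\})$ and $\widetilde O(m/(\eps^2\lambda))$. To our knowledge, this was the state of the art. It leaves open whether any dependence on $\log n$ is needed and, if so, whether it multiplies $1/\eps^2$.

Result~\ref{res:main} answers both questions, and each of its terms has its own cause. The term $\log n$ is the cost of discovering how the well-connected parts of the graph are joined. The term $\log(1/\delta)/\eps^2$ is the cost of measuring one cut. The term $(\log\log n)/\eps^2$ arises because one adjacency list can be needed for about $\log n$ independent near-minimum cuts at different scales.

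\paragraph{Avoiding a union bound by adaptivity.}
Adaptive sampling removes the union bound from the noisy OR problem~\cite{FRPU94} and from finding a near-best bandit arm~\cite{EMM06}, since only the items that still look promising need more samples. For cuts there is an obstacle: the edges of a promising cut may be anywhere in the graph. We overcome it by attributing every large estimation error to a single vertex, in such a way that each vertex answers for only polylogarithmically many random events. The algorithm cannot tell which vertices are responsible, but in each step it can name at most four, one of which is responsible if any large error has occurred. This turns out to be enough. Section~\ref{sec:nonadaptive} shows that non-adaptive algorithms cannot improve on~\eqref{eq:karger}.

Several ingredients come from earlier work. Listing the near-minimum cuts from a rough sparsifier before evaluating them precisely appears in~\cite{ACK16}, and describing them by a tree packing is due to Karger~\cite{Kar00}. Our rule for choosing among four vertices is the primal-dual rule for weighted covering~\cite{BE81}. The lower bound for the $\log(1/\delta)$ term uses the popcount thresholding argument of Assadi and Nguyen~\cite{AN22}, adapted to strings of fixed weight. The $\log n$ term uses the random tree with a deleted balanced edge that Gu, Li, and Xu~\cite{GLX25} introduced for noisy connectivity, with a different analysis. Second-moment bounds for planted alternatives are standard~\cite{ABDL10}, and planting at a random scale is also used in~\cite{PPRV26} for property testing of connectedness. The attribution scheme and the construction that forces $\log\log n$ are the main new ideas.

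\section{Preliminaries}

\paragraph{Notation.}
We assume $n\ge3$, write $[t]=\{1,\dots,t\}$, and take $\log$ to base two. An edge $\{u,v\}$ gives two \emph{arcs}; the arc $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$. We write $E(X,Y)$ for the set of arcs from $X$ to $Y$, so $c(S)=|E(S,\bar S)|$. The \emph{weight} of a binary string is its number of ones.

\subsection{Basics of Queries and Cuts}

A \emph{degree query} returns $\deg(v)$, and a \emph{neighbor query} returns the $i$-th neighbor of $v$. Our algorithm uses only these two. Our lower bounds also allow \emph{pair queries}, which tell whether two vertices are adjacent, and \emph{edge-sample queries}, which return a uniformly random edge. Once the degrees are known, we can \emph{sample the arcs leaving $v$ at rate $p$} by querying each entry of the list of $v$ independently with probability $p$.

\begin{proposition}[\cite{Kar99}]\label{prop:karger}
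There is a constant $C_*$ with the following property. Let $\lambda\ge1$ and $\eta,\beta\in(0,1)$, and keep each edge independently with probability $p\ge C_*\ln(n/\beta)/(\eta^2\lambda)$. With probability at least $1-\beta$, every cut $S$ keeps $(1\pm\eta)\,p\,c(S)$ edges.
\end{proposition}

\begin{proposition}[Nash-Williams and Tutte; see~{\cite[Chapter 51]{Sch03}}]\label{prop:nw}
A $2k$-edge-connected multigraph has $k$ edge-disjoint spanning trees, and they can be found in polynomial time.
\end{proposition}

The next lemma is known. It follows from the three-cut argument of Goemans and Ramakrishnan~\cite{GR95} and appears as~\cite[Lemma 5.7]{NMC26}. We include the short proof.

\begin{lemma}\label{lem:two}
Let $\mathcal G$ be a nonempty family of cuts that avoid vertex $1$ and have size less than $4\lambda/3$. The intersection of all members of $\mathcal G$ equals the intersection of at most two of them.
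\end{lemma}
\begin{proof}
Take a smallest subfamily with the same intersection, and suppose it has three distinct members $S_1,S_2,S_3$. By minimality, each omits a vertex that lies in the other two. Label every vertex by its membership vector in $\{0,1\}^3$. The labels $011$, $101$, $110$ all occur, and so does $000$ (at vertex $1$). The corresponding four classes $C_0,\dots,C_3$ are therefore cuts.

An edge contributes to $\sum_i c(S_i)$ the Hamming distance between the labels of its ends. This distance is $2$ if the edge joins two of the four classes, and at least $1$ if exactly one end lies in one of them. Hence $4\lambda>\sum_i c(S_i)\ge\sum_i c(C_i)\ge4\lambda$, a contradiction.
\end{proof}

\subsection{Basic Probabilistic Tools}

\begin{proposition}\label{prop:conc}
Let $X_1,\dots,X_k$ be indicator variables with sum $X$, and let $\mu\ge\Ex X$ and $a>0$.
\begin{enumerate}[label=$(\roman*)$]
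\item \emph{(Chernoff.)} If they are independent, then $\Pr(X\ge4\mu)\le e^{-\mu}$.
\item \emph{(Maximal Bernstein inequality~\cite{Fre75}.)} If they are independent, then
\[
\Pr\Big(\max_j\Big|\sum_{i\le j}(X_i-\Ex X_i)\Big|\ge a\Big)\le2\exp\Big(-\frac{a^2}{2(\mu+a/3)}\Big).
\]
\item \emph{(\cite{JP83,DR98}.)} If they are negatively associated, then $\mathrm{Var}\,X\le\mu$ and $\Pr(X\le\Ex X-a)\le e^{-a^2/(2\mu)}$.
\end{enumerate}
\end{proposition}

The bits of a uniformly random string of fixed weight are negatively associated. The property is preserved by joining independent families, and by taking ORs of disjoint groups of variables~\cite{JP83}.

\subsection{Measures of Distance Between Distributions}

We write $\kl{\mu}{\mu'}=\Ex_{x\sim\mu}\ln(\mu(x)/\mu'(x))$ for the KL-divergence. Besides its chain rule, we use two standard facts; see~\cite[Section 2.4]{Tsy09}.

\begin{fact}\label{fact:kl}
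The divergence of a Bernoulli distribution with mean $p'$ from one with mean $p\in(0,1)$ is at most $(p-p')^2/(p(1-p))$.
\end{fact}

\begin{fact}[Bretagnolle--Huber]\label{fact:bh}
Every event $A$ satisfies $\mu(A)+\mu'(\bar A)\ge\frac12\exp(-\kl{\mu}{\mu'})$.
\end{fact}

\section{The Algorithm}

\begin{theorem}\label{thm:alg}
There is an algorithm that takes $\eps,\delta\in(0,1/2)$ and has degree and neighbor query access to $G$, with the following guarantee. With probability at least $1-\delta$, it outputs a cut $S$ with $c(S)\le(1+\eps)\lambda$ and a number $\hat\lambda$ with $|\hat\lambda-\lambda|\le\eps\lambda$, and it makes
\[
O\left(\min\left\{m+n,\ \frac{m}{\lambda}\cdot\left(\log n+\frac{\log\log n+\log(1/\delta)}{\eps^2}\right)\right\}\right)
\]
queries. The second term is read as $\infty$ when $\lambda=0$. The algorithm is given neither $m$ nor $\lambda$.
\end{theorem}

The algorithm has two stages. A weak estimator, whose cost does not depend on $\eps$, produces a structured list of candidate cuts. A strong estimator then chooses among them. Both assume that the degrees are known. We set
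\[
\Lambda:=\ln(n/\delta)\qquad\text{and}\qquad K:=\ln(\Lambda/\delta)=O(\log\log n+\log(1/\delta)).
\]

\subsection{A Weak Estimator}

\begin{definition}
A \textbf{catalog} of $G$ consists of a number $\tilde\lambda\in[0.95\lambda,1.05\lambda]$, a set of $O(\Lambda)$ linear orders on $V$, and a family $\cF$ of cuts avoiding vertex $1$, such that:
\begin{enumerate}[label=$(\roman*)$]
\item $\cF$ contains a minimum cut, and $c(S)<4\lambda/3$ for all $S\in\cF$;
\item each $S\in\cF$ is a union of at most two intervals in one of the orders. We fix one such order and call it the \emph{order of $S$}.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:weak}
There is an algorithm that, if $\lambda\ge1$, with probability at least $1-\delta/4$ makes $O(m\Lambda/\lambda)$ queries and returns either a catalog or all of $G$. If $\lambda=0$, it always returns all of $G$.
\end{lemma}

\subsubsection{The Algorithm}

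Let $\ell:=\lceil C_0\Lambda\rceil$ for a large constant $C_0$.

\begin{tbox}
\texttt{weak-estimator}$(G,\delta)$.
\begin{enumerate}
\item For $p=2^{-\lceil\log n\rceil},\dots,1/4,1/2,1$ in turn, sample all arcs at rate $p$. Let $H$ consist of the edges $\{u,v\}$, $u<v$, whose arc $(u,v)$ was sampled. If $p=1$, return $H=G$. Otherwise, leave the loop if $\lambda(H)\ge4\ell$.
\item Double each edge of $H$ and find $\lambda(H)$ edge-disjoint spanning trees in the result. Root each tree at vertex $1$ and take its depth-first preorder.
\item Return these orders, $\tilde\lambda:=\lambda(H)/p$, and the family $\cF$ of cuts that avoid vertex $1$ and have size at most $\frac{21}{19}\lambda(H)$ in $H$.
\end{enumerate}
\end{tbox}

\subsubsection{The Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
If $\lambda=0$, every $H$ is disconnected and the loop reaches $p=1$. Assume $\lambda\ge1$.

In an iteration with $p<\ell/\lambda$, a fixed minimum cut keeps fewer than $4\ell$ edges, except with probability $e^{-\ell}\le\delta/(8n)$. In an iteration with $p\ge\ell/\lambda$, every cut $S$ has size $(1\pm0.05)\,p\,c(S)$ in $H$, except with probability $\delta/(8n)$, by Proposition~\ref{prop:karger}. There are at most $n$ iterations, so with probability $1-\delta/8$ none of these exceptions occurs. Assume this is the case.

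The loop can then be left only with an $H$ that preserves all cuts, and it ends no later than the first $p\ge5\ell/\lambda$. Thus $p\le10\ell/\lambda$ in every iteration. The iterations with such $p$ make at most $40m\ell/\lambda$ queries in expectation. By Proposition~\ref{prop:conc}$(i)$, they make at most four times as many, except with probability $\delta/8$.

Suppose the loop is left with $p<1$. Then $\lambda(H)=(1\pm0.05)p\lambda=O(\Lambda)$, which gives the bounds on $\tilde\lambda$ and on the number of orders. The trees exist by Proposition~\ref{prop:nw}. A minimum cut of $G$ has size at most $1.05p\lambda\le\frac{21}{19}\lambda(H)$ in $H$, so its side avoiding vertex $1$ is in $\cF$. Every $S\in\cF$ has $c(S)\le(21/19)^2\lambda<4\lambda/3$. This proves $(i)$.

A cut $S\in\cF$ is crossed by at most $\frac{42}{19}\lambda(H)<3\lambda(H)$ edges of the doubled graph, so some tree crosses it at most twice. In that tree, $S$ is a subtree, a union of two disjoint subtrees, or a difference of two nested subtrees. Subtrees are intervals in preorder, so $(ii)$ follows.
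\end{proof}

By $(ii)$, we have $|\cF|=O(\Lambda n^4)$, and $\cF$ can be listed in polynomial time.

\subsection{A Strong Estimator}

\begin{lemma}\label{lem:strong}
Let $\lambda\ge1$. There is an algorithm that, given a catalog, with probability at least $1-\delta/2$ makes $O(mK/(\eps^2\lambda))$ queries and outputs $S$ and $\hat\lambda$ as in Theorem~\ref{thm:alg}.
\end{lemma}

\subsubsection{The Algorithm}

We first break the candidates into standard pieces. In each order, number the vertices $1,\dots,n$. A \emph{dyadic range} is a set $\{j2^i+1,\dots,(j+1)2^i\}\cap[n]$ with $0\le i\le\lceil\log n\rceil$. A \textbf{segment} is a nonempty initial part of a dyadic range, listed either from the left or from the right. Its \textbf{tip} is the last vertex listed. We regard the order, range, and direction as part of the segment. Segments have three properties.
\begin{itemize}
\item Deleting the tip of a segment leaves a segment or the empty set.
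\item Each vertex is the tip of $O(\log n)$ segments per order, and so of $O(\Lambda^2)$ segments overall.
\item Each interval is a disjoint union of at most two segments. For an interval with more than one vertex, split it between the two halves of the smallest dyadic range containing it.
\end{itemize}
For every $S\in\cF$, fix a partition of $S$ into at most four segments of its order.

For a large constant $C_1$, define
\[
\gamma:=\frac{\eps}{24},\qquad p_0:=\min\Big\{1,\frac{C_1K}{\gamma^2\tilde\lambda}\Big\},\qquad p_1:=\min\Big\{1,\frac{C_1\Lambda}{\gamma^2\tilde\lambda}\Big\},\qquad B:=\Big\lceil\frac m\Lambda\Big\rceil.
\]
The algorithm uses a \emph{coarse} sample of all arcs at rate $p_0$. It also uses an independent \emph{fine} sample at rate $p_1$, but only for arcs leaving a growing set of \emph{refined} vertices. For a set $F$ of arcs, let $w_0(F)$ be the number of its arcs in the coarse sample divided by $p_0$. Define $w_1(F)$ likewise for the fine sample.

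The \textbf{core} $I^\circ$ of a segment $I$ is what remains after repeatedly deleting the tip for as long as the tip is refined. So $I\setminus I^\circ$ is an interval of refined vertices, and $I^\circ$ is either empty or a segment with an unrefined tip. The \emph{cores of $S$} are the cores of its segments. The current estimate of $S\in\cF$ is
\[
\est(S):=\sum_{\text{segments $I$ of $S$}}\Big(w_0\big(E(I^\circ,\bar S)\big)+w_1\big(E(I\setminus I^\circ,\bar S)\big)\Big).
\]

\begin{tbox}
\texttt{strong-estimator}$(G,\text{catalog},\eps,\delta)$.
\begin{enumerate}
\item Draw the coarse sample, and pick $t^*\in[B]$ uniformly at random. Initially no vertex is refined or holds a token.
\item For rounds $t=1,2,\dots$:
\begin{enumerate}
\item Let $S_t\in\cF$ minimize $\est$. If $t=t^*$, return $S_t$ and $\hat\lambda:=\est(S_t)$.
\item Give one token to the tip of each nonempty core of $S_t$.
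\item If a vertex $v$ has now collected $\deg(v)$ tokens, mark it refined and draw the fine sample of the arcs leaving it.
\end{enumerate}
\end{enumerate}
\end{tbox}

\subsubsection{The Analysis}

For the analysis, imagine that all $B$ rounds are run and that the fine sample is determined in advance for all arcs. Call $w_i$ \emph{accurate} on an ordered list of arcs if $|w_i(F)-|F||\le\gamma\lambda$ for every contiguous sublist $F$.

\begin{claim}\label{clm:list}
On a fixed list of at most $3\lambda$ arcs, $w_0$ is inaccurate with probability at most $\beta_0:=2(\delta/\Lambda)^{C_1/28}$, and $w_1$ with probability at most $\beta_1:=2(\delta/n)^{C_1/28}$.
\end{claim}
\begin{proof}
There is no error when the rate $p$ is $1$. Otherwise, it suffices for every prefix to have error at most $\gamma\lambda/2$. By Proposition~\ref{prop:conc}$(ii)$ with $\mu=3p\lambda$ and $a=\gamma p\lambda/2$, this fails with probability at most $2\exp(-\gamma^2p\lambda/26)$. Substitute $p=p_0$ or $p=p_1$, and use $\tilde\lambda\le1.05\lambda$.
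\end{proof}

For $S\in\cF$, list $E(S,\bar S)$ by the positions of the tails in the order of $S$. For every interval $J\subseteq S$, the set $E(J,\bar S)$ is a contiguous sublist. Fix a minimum cut $S^*\in\cF$. Let $\mathcal E$ be the event that $w_1$ is accurate on the lists of all $S\in\cF$ and $w_0$ is accurate on the list of $S^*$. For large $C_1$,
\[
\Pr(\bar{\mathcal E})\le|\cF|\beta_1+\beta_0\le\delta/4.
\]

The coarse sample is too small for a union bound over $\cF$. Instead, we use a single list for each segment. For a segment $J$, let $\cF_J$ be the family of $S\in\cF$ that contain $J$ and have the same order as $J$. Let
\[
U_J:=\bigcup_{S\in\cF_J}E(J,\bar S),
\]
listed by the positions of the \emph{heads} in that order. Call $J$ \textbf{bad} if $w_0$ is inaccurate on $U_J$.

\begin{claim}\label{clm:bad}
Each segment $J$ is bad with probability at most $\beta_0$. If $J$ is not bad, then $w_0(E(J,\bar S))$ is within $3\gamma\lambda$ of $|E(J,\bar S)|$ for all $S\in\cF_J$.
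\end{claim}
\begin{proof}
We may assume $\cF_J\ne\emptyset$. By Lemma~\ref{lem:two}, there are $S',S''\in\cF_J$ with $\bigcup_{S\in\cF_J}\bar S=\overline{S'}\cup\overline{S''}$. Hence $|U_J|\le c(S')+c(S'')<3\lambda$, and Claim~\ref{clm:list} applies.

For $S\in\cF_J$, the set $E(J,\bar S)$ consists of exactly the arcs of $U_J$ whose head is in $\bar S$. Since $\bar S$ is a union of at most three intervals, these arcs form at most three contiguous sublists.
\end{proof}

Call round $t$ \emph{spoiled} if some nonempty core of $S_t$ is bad at the start of the round.

\begin{claim}\label{clm:spoiled}
Round $t^*$ is spoiled with probability at most $\delta/8$.
\end{claim}
\begin{proof}
Let $D$ be the total degree of the vertices that are tips of bad segments. Every spoiled round gives a token to such a vertex. A vertex $v$ receives at most $\deg(v)$ tokens, because tokens go only to unrefined vertices and the cores of $S_t$ are disjoint. So at most $D$ rounds are spoiled. By Claim~\ref{clm:bad}, for large $C_1$,
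\[
\Ex D\le2m\cdot O(\Lambda^2)\cdot\beta_0\le\frac{\delta m}{8\Lambda}\le\frac{\delta B}{8}.
\]
The claim follows because $t^*$ is uniform in $[B]$ and independent of both samples.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:strong}]
Suppose $\mathcal E$ holds and round $t^*$ is not spoiled, and let $S=S_{t^*}$. Each of the at most eight terms of $\est(S^*)$ has error at most $\gamma\lambda$, whichever vertices are refined. Each segment of $S$ contributes error at most $3\gamma\lambda+\gamma\lambda$ to $\est(S)$. Therefore
\[
\lambda\le c(S)\le\est(S)+16\gamma\lambda\le\est(S^*)+16\gamma\lambda\le\lambda+24\gamma\lambda=(1+\eps)\lambda.
\]
This shows both $c(S)\le(1+\eps)\lambda$ and $|\est(S)-\lambda|\le\eps\lambda$.

At most $4B$ tokens are handed out, so the refined vertices have total degree at most $4B$. The coins for the fine sample at a vertex are independent of everything seen before that vertex is refined. The number of queries is thus dominated by a sum of independent indicators with mean
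\[
2mp_0+4Bp_1=O\Big(\frac{mK}{\eps^2\lambda}\Big).
\]
Since $m\ge\lambda$ and $K\ge\ln(1/\delta)$, Proposition~\ref{prop:conc}$(i)$ bounds the number of queries by $O(mK/(\eps^2\lambda))$, except with probability $\delta/8$. The three failure probabilities sum to $\delta/4+\delta/8+\delta/8=\delta/2$.
\end{proof}

\subsection{The Min-Cut-Estimator Algorithm}

\begin{tbox}
\texttt{min-cut-estimator}$(G,\eps,\delta)$.
\begin{enumerate}
\item Query all degrees. From now on, store all answers and never repeat a query.
\item Run \texttt{weak-estimator}. If it returns all of $G$, output an exact minimum cut and its size.
\item Otherwise, run \texttt{strong-estimator} on its output, with fresh randomness.
\end{enumerate}
\end{tbox}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The algorithm never makes more than $n+2m$ queries, and it is exact when $\lambda=0$. If $\lambda\ge1$, all degrees are at least $\lambda$, so $n\le2m/\lambda$. By Lemmas~\ref{lem:weak} and~\ref{lem:strong}, with probability at least $1-\delta$ the output is correct and the number of queries is $O((m/\lambda)(\Lambda+K/\eps^2))$. Finally, $\Lambda\le\ln n+K$.
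\end{proof}

\section{The Lower Bound}

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ for which the following holds. Let $n,d,\lambda_0$ be positive integers with $C\lambda_0\le d\le n/C$, and put $m:=nd/2$ and $N:=n/d$. Let $\eps,\delta\in(0,1/100)$. Suppose an algorithm with all four query types outputs, on every graph $G$, a $(1\pm\eps)$-approximation of $\lambda(G)$ with probability at least $1-\delta$. Then there is a simple regular graph with $\Theta(n)$ vertices, $\Theta(m)$ edges, and minimum cut $\Theta(\lambda_0)$ on which, with probability greater than $\delta$, the algorithm makes
\[
\Omega\left(\min\left\{m,\ \frac{m}{\lambda_0}\cdot\left(\log N+\frac{\log\log N+\log(1/\delta)}{\eps^2}\right)\right\}\right)
\]
queries.
\end{theorem}

A minimum cut never exceeds the average degree, so the assumption $C\lambda_0\le d$ only affects constants. If $m\le n^{2-\Omega(1)}$, then $\log N=\Theta(\log n)$, and Theorems~\ref{thm:alg} and~\ref{thm:lower} give Result~\ref{res:main}.

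It suffices to prove the bound separately for each of the three terms. All three proofs are reductions from one problem about strings.

\subsection{The Deficient String Problem}

\begin{problem}\label{prob:string}
The input consists of independent random strings $x^u\in\{0,1\}^{M_u}$, indexed by a set $\cU$. We are given integers $s$ and $k_u$ with $1\le s\le k_u\le M_u/4$.
\begin{itemize}
\item Under $P_0$, each $x^u$ is uniform among the strings of weight $k_u$.
\item Under $P_u$, for $u\in\cU$, the string $x^u$ has weight $k_u-s$ instead, and the other strings are as under $P_0$.
\end{itemize}
A randomized tester reads bits adaptively and answers $\High$ or $\Low$. It should answer $\High$ under $P_0$ and $\Low$ under each $P_u$. We write $Q_u$ for the number of distinct bits of $x^u$ that it reads.
\end{problem}

The strings are independent and each is invariant under permuting its positions. So the distribution of the run does not change if the $i$-th distinct position read in a string is answered with the $i$-th bit of that string. We adopt this view in the next two lemmas.

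\begin{lemma}\label{lem:kl}
Let $1\le s\le k\le M/4$ and $r\le M/2$. Let $\mu_k$ be the distribution of the first $r$ bits of a uniformly random string of length $M$ and weight $k$. Then $\kl{\mu_{k-s}}{\mu_k}\le12rs^2/(Mk)$.
\end{lemma}
\begin{proof}
Consider one step of the chain rule. Let $a\ge M/2$ be the number of unread positions, and let $X$ be the number of ones among them when the weight is $k':=k-s$. Given the bits read so far, the next bit has mean $X/a$ under $\mu_{k'}$ and mean $(X+s)/a\le1/2$ under $\mu_k$. By Fact~\ref{fact:kl}, the step contributes at most $(4s^2/M)\cdot\Ex[1/(X+s)]$.

The variable $X$ is hypergeometric, so Vandermonde's identity gives
\[
\Ex\frac1{X+1}=\sum_{x}\frac{\binom{a+1}{x+1}\binom{M-a}{k'-x}}{(a+1)\binom M{k'}}\le\frac{\binom{M+1}{k'+1}}{(a+1)\binom M{k'}}=\frac{M+1}{(a+1)(k'+1)}\le\frac2{k'+1}.
\]
Hence $\Ex[1/(X+s)]\le\min\{1/s,\,2/(k'+1)\}\le3/k$. Summing over the $r$ steps proves the lemma.
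\end{proof}

The next lemma says that a tester cannot detect one deficient string among many unless it reads many bits of that particular string.

\begin{lemma}\label{lem:plant}
Let $\tau>0$, and let $r_u\le M_u/2$ be nonnegative integers with $12r_us^2/(M_uk_u)\le\tau$. Call $u$ \emph{overloaded} if $Q_u>r_u$. For every tester and every nonempty $\cV\subseteq\cU$,
\[
\frac1{|\cV|}\sum_{u\in\cV}P_u(\Low)\le P_0(\Low)+\Delta+\frac1{100}+\sqrt{\frac{e^{100(\tau+1)}}{|\cV|}}\,,
\]
where $\Delta$ may be either of
\[
\Delta_1:=\frac1{|\cV|}\sum_{u\in\cV}P_u(\text{$u$ is overloaded}),\qquad\Delta_2:=P_0(\text{some $u\in\cV$ is overloaded}).
\]
\end{lemma}
\begin{proof}
Let $Z_u$ be the likelihood ratio of $P_u$ to $P_0$ on the first $r_u$ bits of $x^u$, and let $W:=e^{100(\tau+1)}$. By Lemma~\ref{lem:kl}, $\Ex_u\ln Z_u\le\tau$. The negative part of $\ln Z_u$ is at most $1/Z_u$, and $\Ex_u[1/Z_u]\le1$. So the positive part has mean at most $\tau+1$, and Markov's inequality gives $P_u(Z_u>W)\le1/100$.

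Put $Z'_u:=Z_u\mathbf 1[Z_u\le W]$, and let $\bar Z$ be the average of $Z'_u$ over $\cV$. Under $P_0$ the $Z'_u$ are independent, with mean at most $1$ and variance at most $W$. So for every event $A$,
\[
\Ex_0[\bar Z\mathbf 1_A]\le P_0(A)+\sqrt{W/|\cV|}.
\]
If an event $A_u\subseteq A$ depends on $x^u$ only through its first $r_u$ bits, then
\[
P_u(A_u)\le\tfrac1{100}+\Ex_0[Z'_u\mathbf 1_{A_u}]\le\tfrac1{100}+\Ex_0[Z'_u\mathbf 1_A].
\]
Given such events for all $u\in\cV$, the average of $P_u(A_u)$ is therefore at most $P_0(A)+1/100+\sqrt{W/|\cV|}$.

For $\Delta_1$, take $A=\Low$ and $A_u=\Low\cap\{Q_u\le r_u\}$. For $\Delta_2$, take $A_u=\Low\cup\{Q_u>r_u\}$ and $A=\bigcup_{u\in\cV}A_u$. In both cases, $A_u$ is decided by the time the tester halts or asks for bit $r_u+1$ of $x^u$, as required.
\end{proof}

\subsection{Encoding Strings in Graphs}\label{sec:lift}

Let $\theta:=10^4\lambda_0$, and round $d$ down to an even number. Let $h$ be the largest integer with $2^{h+2}d\le n$, and let $\nu:=2^{h+1}-1=\Theta(N)$. By choosing $C$ large, we may assume that $h$ and $d/\theta$ exceed any given constant.

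Our graphs have $\nu$ \emph{clusters}. Cluster $A$ has left vertices $A_1,\dots,A_d$ and right vertices $A'_1,\dots,A'_d$. Each \emph{slot} $t=(i,j)\in[d]^2$ has a permutation $\sigma_t$ of the clusters. For every cluster $A$, the slot contributes an edge between $A_i$ and $\sigma_t(A)'_j$. This edge is the $j$-th entry in the list of its left end and the $i$-th entry in the list of its right end. The graph is simple and $d$-regular, with $2d\nu=\Theta(n)$ vertices and $d^2\nu=\Theta(m)$ edges.

Slots with $\min\{i,j\}\le d/2$ always have the identity permutation. The other $d^2/4$ slots are \emph{free}.

\begin{claim}\label{clm:lift}
In every such graph:
\begin{enumerate}[label=$(\roman*)$]
\item a cut that splits a cluster has size at least $d/2\ge4\theta$;
\item the union of a set $\mathcal S$ of clusters has cut size $2\sum_t|\{A\in\mathcal S:\sigma_t(A)\notin\mathcal S\}|$;
\item each query can be answered by at most one evaluation of some $\sigma_t$ or $\sigma_t^{-1}$.
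\end{enumerate}
\end{claim}
\begin{proof}
Two vertices on the same side of a cluster have $d/2$ common neighbors, so a cut separating them has size at least $d/2$. Any other cut that splits the cluster separates its two sides and so contains all its edges in non-free slots. This proves $(i)$. For $(ii)$, a permutation moves as many clusters into $\mathcal S$ as out of it.

For $(iii)$, all degrees are $d$, and a neighbor query is one evaluation. A pair query between a left and a right vertex needs one evaluation of $\sigma_t$, and other pairs are non-adjacent. For an edge sample, pick $A$ and $t$ uniformly and evaluate $\sigma_t(A)$.
\end{proof}

\paragraph{From an algorithm to a tester.}
In each proof below, we assume for contradiction that the algorithm makes at most $q$ queries with probability at least $1-\delta$ on each of our graphs with $2\theta\le\lambda(G)\le4\theta$. Given values $\lambda_-$ and $\lambda_+$ with $(1+\eps)\lambda_-<(1-\eps)\lambda_+$, the tester simulates the algorithm. It answers $\Low$ if the estimate is less than $(1-\eps)\lambda_+$. As in~\cite{AN22}, it also stops and answers $\Low$ if the algorithm attempts more than $q$ queries. Otherwise it answers $\High$. Thus
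\begin{equation}\label{eq:tester}
\Pr(\Low)\le2\delta\ \text{ if }\max\{\lambda_+,2\theta\}\le\lambda(G)\le4\theta,\qquad\Pr(\Low)\ge1-\delta\ \text{ if }\lambda(G)\le\lambda_-.
\end{equation}

\subsection{The Logarithmic Term}

\begin{lemma}\label{lem:log}
The bound $\Omega(\min\{m,(m/\lambda_0)\log N\})$ holds in Theorem~\ref{thm:lower}.
\end{lemma}
\begin{proof}
Let $T$ be a tree on the clusters. Give each edge $e$ of $T$ a string $x^e$ indexed by the $M:=d^2/4$ free slots, with $k_e=s=\theta$. For a free slot $t$, let $F_t$ be the forest of edges $e$ with $x^e_t=1$. Let $\sigma_t$ permute each component of $F_t$ cyclically, following a fixed numbering of the clusters.

Under $P_0$, a cut that splits no cluster is crossed by some $e\in T$. Each of the $\theta$ slots with $x^e_t=1$ then contributes at least two edges to the cut. A leaf of $T$ has cut size exactly $2\theta$, so $\lambda(G)=2\theta$ by Claim~\ref{clm:lift}. Under $P_e$, the string $x^e$ is zero and $G$ is disconnected. We use~\eqref{eq:tester} with $\lambda_+=2\theta$ and $\lambda_-=0$.

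The tester knows $T$, although the simulated algorithm does not. To evaluate $\sigma_t^{\pm1}(A)$, it explores the component of $A$ in $F_t$, reading $x^f_t$ for every edge $f$ of $T$ that touches this component. We say that it \emph{exposes} the pair $(A^*,t)$ for each cluster $A^*$ in the component. At most $q$ exposed pairs come from singleton components. At most $2\theta\nu$ come from larger ones, since the strings have at most $\theta\nu$ ones in total.

\paragraph{Choosing the tree.}
Call an edge $e\in T$ \emph{balanced} if both components of $T-e$ have at least $\nu/3$ clusters, and let $\cV(T)$ be the set of balanced edges. Draw $(T,e)$ uniformly from the set $\Gamma$ of pairs with $e\in\cV(T)$. By Cayley's formula and Stirling's approximation,
\[
|\Gamma|=\frac12\sum_{\nu/3\le a\le2\nu/3}\binom\nu a a^{a-1}(\nu-a)^{\nu-a-1}=\Theta\big(\nu^{\nu-2}\sqrt\nu\big).
\]
Given $T$, the edge $e$ is uniform in $\cV(T)$. Moreover, $\Ex[1/|\cV(T)|]\le\nu^{\nu-2}/|\Gamma|=O(\nu^{-1/2})$.

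\paragraph{The deleted edge is rarely overloaded.}
Set
\[
\tau:=\frac{\ln\nu}{1000}\ge1,\qquad r:=\Big\lfloor\min\Big\{\frac M2,\frac{\tau M}{12\theta}\Big\}\Big\rfloor,\qquad q:=\frac{r\nu}{600},
\]
and use $r_f=r$ for all edges $f$. Since $d/\theta$ is large, $r\ge1200\theta$.

Under $P_e$, the set of exposed pairs is determined by $T-e$, the other strings, and the coins. Given these, $e$ is uniform among all pairs of clusters that join the two components of $T-e$. So each cluster is an end of $e$ with probability at most $3/\nu$. The bit $x^e_t$ is read only if $(A,t)$ is exposed for an end $A$ of $e$. Hence
\[
\Ex\,Q_e\le\frac3\nu(q+2\theta\nu)\le\frac r{100},
\]
and $e$ is overloaded with probability at most $1/100$.

Apply Lemma~\ref{lem:plant} with $\cV(T)$ and $\Delta_1$ for each $T$, and average over $T$ using Jensen's inequality. With~\eqref{eq:tester}, this gives
\[
0.99\le0.02+0.01+0.01+\sqrt{e^{100}\nu^{0.1}\cdot O(\nu^{-1/2})},
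\]
which is false for large $\nu$. Since $M\nu=\Theta(m)$, our choice of $q$ is $\Omega(\min\{m,(m/\lambda_0)\log N\})$.
\end{proof}

\subsection{The Two Terms Involving the Accuracy}\label{sec:tree}

We now build graphs with near-minimum cuts at many scales, where the edges that matter for each cut are hidden throughout a whole subtree of clusters.

\subsubsection{The Construction}

Identify the clusters with the binary strings of length at most $h$, that is, the nodes of a complete binary tree of height $h$. Let $g:=\lceil2\log h\rceil$. Choose depths $0\le a_1<\dots<a_L\le h-1$ such that consecutive depths differ by at least $g$. A node at depth $a_j$ is at \emph{level} $j$, and $\cU$ is the set of nodes at these $L$ levels. For $u\in\cU$, let $S_u$ be the union of the clusters in the subtree rooted at the left child $u0$.

\paragraph{Visible edges.}
Call the tree edges $\{u,u0\}$ with $u\in\cU$ \emph{light} and the others \emph{heavy}. Properly color the tree edges with three colors, and reserve $2\theta$ free slots for each color. A light edge swaps its two clusters in $\theta$ slots of its color, and a heavy edge does so in all $2\theta$. These slots do not depend on the strings. The remaining $M:=d^2/4-6\theta\ge d^2/8$ free slots are \emph{hidden}.

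\paragraph{Hidden edges.}
For $u$ at level $j$, the string $x^u$ is indexed by pairs $(z,t)$, where $z\in\{0,1\}^{h-a_j-1}$ and $t$ is a hidden slot. Its length is $M_j:=2^{h-a_j-1}M$. If $x^u_{z,t}=1$, we say that $x^u$ \emph{covers} the pairs $(u0z,t)$ and $(u1z,t)$.

Let $\rho_{j,t}$ be the permutation that swaps the leaves $u0z$ and $u1z$ for all $u$ at level $j$ and all $z$ with $x^u_{z,t}=1$. For each hidden slot $t$, define
\[
\sigma_t:=\rho_{1,t}\circ\dots\circ\rho_{L,t},
\]
so the deepest level acts first. Let $X_u$ count the pairs $(w,t)$, with $w$ a leaf below $u0$, that are covered by $x^u$ or by the string of an ancestor of $u$.

\paragraph{Weights.}
Let $s:=\lceil\max\{16\eps\theta,\sqrt\theta\}\rceil$, so $100\le s\le\theta/5$. All strings at level $j$ have the same weight $k_j$ under $P_0$, defined by induction on $j$. Let
\[
\varphi_j:=1-\prod_{i<j}(1-k_i/M_i)
\]
be the probability that a given pair is covered by some level $i<j$. Let $k_j$ be the least integer with $k_j+\varphi_j(M_j-k_j)\ge\theta$. Then $k_1=\theta$ and $k_j\le\theta\le M_j/4$. Since $M_j/M_i\le h^{-2(j-i)}$,
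\begin{equation}\label{eq:phi}
\varphi_jM_j\le\sum_{i<j}\theta M_j/M_i\le2\theta/h^2.
\end{equation}
In particular, $k_j\ge\theta/2$.

\subsubsection{The Analysis}

\begin{claim}\label{clm:value}
Under $P_0$ and every $P_u$, we have $\lambda(G)=2\theta+2\min_{v\in\cU}X_v\in[2\theta,4\theta]$.
\end{claim}
\begin{proof}
Let $v$ be at level $j$, and fix a hidden slot $t$. The levels deeper than $j$ permute the leaves below $v0$ among themselves. After that, levels $j,j-1,\dots,1$ can each flip one coordinate of a leaf. These coordinates are distinct and lie among the first $a_j+1$. So a leaf $w$ below $v0$ is moved out of the subtree by these levels exactly when some flip occurs. This happens exactly when $(w,t)$ is covered by the string of $v$ or of an ancestor. By Claim~\ref{clm:lift}$(ii)$, $c(S_v)=2\theta+2X_v$.

Every cut other than the sets $S_v$ and their complements splits a cluster, crosses a heavy tree edge, or crosses two light ones. It therefore has size at least $4\theta$. Finally, $X_v\le\theta$ for $v$ at level $1$.
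\end{proof}

\begin{claim}\label{clm:gap}
With probability at least $0.99$, we have $\lambda(G)\ge4\theta-s/2$ under $P_0$, and $\lambda(G)\le4\theta-s$ under each $P_u$. If $L=1$, both hold with probability $1$.
\end{claim}
\begin{proof}
If $L=1$, then $X_u$ is the weight of $x^u$, and Claim~\ref{clm:value} suffices.

In general, let $u$ be at level $j$, and condition on $x^u$, which has some weight $\kappa$. Then $X_u=\kappa+Y$, where $Y$ counts how many of the other $M_j-\kappa$ pairs below $u0$ are covered by an ancestor. The indicators of these pairs are ORs of disjoint groups of bits from the ancestors' strings. They are therefore negatively associated, and $\Ex Y=\varphi_j(M_j-\kappa)\le2\theta/h^2$ by~\eqref{eq:phi}.

Under $P_0$, we have $\Ex X_u\ge\theta$. Since $s^2\ge\theta$, Proposition~\ref{prop:conc}$(iii)$ gives $P_0(X_u<\theta-s/4)\le e^{-h^2/64}$. A union bound over the fewer than $2^h$ nodes of $\cU$ proves the first statement.

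Under $P_u$, the minimality of $k_j$ gives $\Ex X_u<\theta+1-(1-\varphi_j)s\le\theta-3s/4$. By Chebyshev's inequality, $P_u(X_u>\theta-s/2)\le32/h^2\le0.01$.
\end{proof}

Since $s\ge16\eps\theta$, we can use~\eqref{eq:tester} with $\lambda_+=4\theta-s/2$ and $\lambda_-=4\theta-s$. The tester then satisfies
\begin{equation}\label{eq:errors}
P_0(\Low)\le0.03\qquad\text{and}\qquad P_u(\Low)\ge0.98\quad\text{for all }u\in\cU.
\end{equation}

\begin{claim}\label{clm:charge}
Each query either reads no bits or can be charged to a leaf $w$. In the latter case, it reads one bit of $x^u$ for each ancestor $u\in\cU$ of $w$, and no other bits.
\end{claim}
\begin{proof}
Only evaluations at a leaf in a hidden slot read any bits. When $\sigma_t(w)$ is evaluated, the levels deeper than $j$ do not change the ancestor of $w$ at level $j$. So level $j$ reads one bit, from the string of that ancestor. Evaluating $\sigma_t^{-1}(w')$ reads the same bits as evaluating $\sigma_t$ at $w=\sigma_t^{-1}(w')$, in reverse order.
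\end{proof}

For $\tau\ge1$ and $u$ at level $j$, set
\begin{equation}\label{eq:alpha}
\alpha:=\min\Big\{\frac12,\frac{\tau\theta}{24s^2}\Big\}=\Omega\Big(\min\Big\{1,\frac{\tau}{\eps^2\lambda_0}\Big\}\Big),\qquad r_u:=\lfloor\alpha M_j\rfloor.
\end{equation}
Since $k_j\ge\theta/2$, these values satisfy the hypothesis of Lemma~\ref{lem:plant}.

\begin{lemma}\label{lem:delta}
The bound $\Omega(\min\{m,m\log(1/\delta)/(\eps^2\lambda_0)\})$ holds in Theorem~\ref{thm:lower}.
\end{lemma}
\begin{proof}
Take $L=1$ and $a_1=0$. There is a single string, of length $M_1=\Theta(m)$, and each query reads at most one of its bits. By Claim~\ref{clm:gap} and~\eqref{eq:tester}, the two error probabilities of the tester sum to at most $3\delta$. If $q\le M_1/2$, then Lemma~\ref{lem:kl} and Fact~\ref{fact:bh} give
\[
3\delta\ge\tfrac12\exp\big(-12qs^2/(M_1\theta)\big).
\]
So $q\ge\min\{M_1/2,\ M_1\theta\ln(1/(6\delta))/(12s^2)\}$. The lemma follows because $\theta/s^2=\Omega(\min\{1,1/(\eps^2\lambda_0)\})$.
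\end{proof}

\begin{lemma}\label{lem:loglog}
The bound $\Omega(\min\{m,m\log\log N/(\eps^2\lambda_0)\})$ holds in Theorem~\ref{thm:lower}.
\end{lemma}
\begin{proof}
Take $L:=\lfloor h/g\rfloor$ and $a_j:=(j-1)g$. Let $\tau:=(\ln L)/1000=\Theta(\log\log N)$, and let $q:=\alpha M2^h/200$. By~\eqref{eq:alpha}, $q$ has the claimed order.

Suppose $u$ at level $j$ is overloaded. By Claim~\ref{clm:charge}, more than $\alpha M_j$ queries are charged to the $2^{h-a_j}$ leaves below $u$. This is more than $\alpha M/2$ per leaf on average. The topmost overloaded nodes have disjoint sets of leaves. So in every run, at most $2q/(\alpha M)=2^h/100$ leaves have an overloaded ancestor.

By averaging, there is a fixed leaf $w$ that has an overloaded ancestor with probability at most $1/100$ under $P_0$. Apply Lemma~\ref{lem:plant} with $\Delta_2$ to the set $\cV$ of the $L$ ancestors of $w$ in $\cU$. With~\eqref{eq:errors}, this gives
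\[
0.98\le0.03+0.01+0.01+\sqrt{e^{100}L^{-0.9}},
\]
which is false for large $h$.
\end{proof}

Lemmas~\ref{lem:log}, \ref{lem:delta}, and~\ref{lem:loglog} together prove Theorem~\ref{thm:lower}.

\section{Non-Adaptive Algorithms}\label{sec:nonadaptive}

An algorithm is \emph{non-adaptive} if it chooses all its queries before seeing any answer. Given the degrees and a constant-factor approximation of $\lambda$, uniform sampling is non-adaptive and achieves~\eqref{eq:karger}. The construction of Section~\ref{sec:tree} shows that this is optimal for $m\le n^{2-\Omega(1)}$.

\begin{theorem}\label{thm:nonadaptive}
Let the parameters be as in Theorem~\ref{thm:lower}. There is a family of simple regular graphs with a common vertex set of size $\Theta(n)$, a common degree $\Theta(d)$, and minimum cuts $\Theta(\lambda_0)$ within a factor two of each other, with the following property. Every non-adaptive algorithm that outputs a $(1\pm\eps)$-approximation of the minimum cut with probability at least $1-\delta$ on each graph of the family makes, in the worst case,
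\[
\Omega\left(\min\left\{m,\ \frac m{\lambda_0}\cdot\frac{\log N+\log(1/\delta)}{\eps^2}\right\}\right)
\]
queries.
\end{theorem}
\begin{proof}
The family consists of all graphs of Section~\ref{sec:tree}, whose minimum cuts lie in $[2\theta,4\theta]$ by Claim~\ref{clm:value}. The proof of Lemma~\ref{lem:delta} uses only these graphs and gives the term $\log(1/\delta)$.

For the other term, take $L=1$ and $a_1=h-1$, so that $|\cU|=2^{h-1}$ and $M_1=M$. Let $\tau:=(\ln|\cU|)/1000=\Theta(\log N)$, and suppose the algorithm makes at most $q:=\alpha M|\cU|/100$ queries.

An evaluation of $\sigma_t^{\pm1}$ at a leaf reads only the string of its parent. The clusters at which evaluations take place are determined by the coins, independently of the input. For any fixed coins, at most $|\cU|/100$ nodes of $\cU$ have more than $\alpha M$ evaluations at their children, and only these nodes can be overloaded. Hence $\Delta_1\le1/100$ for $\cV=\cU$. Lemma~\ref{lem:plant} and~\eqref{eq:errors} now give
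\[
0.98\le0.03+0.01+0.01+\sqrt{e^{100}|\cU|^{-0.9}},
\]
which is false for large $h$. By~\eqref{eq:alpha}, $q=\Omega(\min\{m,m\log N/(\eps^2\lambda_0)\})$.
\end{proof}

\end{document}
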